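\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\GL}{GL}

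\begin{document}

\title[Deciding topological equivalence]{Deciding topological equivalence of differential graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two differential graded algebras (dgas) are topologically equivalent when their underlying ring spectra are weakly equivalent. We give an algorithm which decides this relation for non-negatively graded dgas that are finitely generated as abelian groups, and which lists all dgas topologically equivalent to a given one. The list is always finite, and finiteness extends to Morita equivalence and to smooth and proper dgas. A single negative degree can destroy both conclusions. Topological equivalence is undecidable for finite dgas concentrated in degrees $0$ and $-1$, and there is a six-dimensional graded $\F_p$-algebra whose topological equivalence class contains a continuum of quasi-isomorphism types.
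\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential graded algebra (dga) $C$ over $\Z$ has an underlying ring spectrum $HC$. Dugger and Shipley \cite{DS} discovered that $HC$ need not determine $C$ up to quasi-isomorphism, and they called two dgas \dfn{topologically equivalent} when the underlying ring spectra are weakly equivalent. Their examples rest on specific calculations, and they left open the problem of finding a general method for recognizing this relation \cite[1.6]{DS}. Later work has treated particular classes, such as $E_\infty$ dgas \cite{B1}, dgas induced from ring spectra \cite{B3}, and dgas with polynomial homology \cite{B2,BL}. In this paper we solve the problem for all dgas whose homology is a finitely generated abelian group lying in non-negative degrees. We also show that it has no solution once degree $-1$ is allowed.

\subsection{An algorithm}
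Call a dga \dfn{$\Z$-finite} if its underlying abelian group is finitely generated. Such a dga is specified by finitely many integers. Every dga with homology as above is quasi-isomorphic to a non-negatively graded $\Z$-finite one (Lemma~\ref{le:strict}).

\begin{thm}\label{th:algorithm}
There are algorithms for the following two tasks, where $C$ and $D$ denote non-negatively graded $\Z$-finite dgas.
\begin{enumerate}[(a)]
\item Given $C$ and $D$, decide whether they are topologically equivalent.
\item Given $C$, produce a finite list containing exactly one representative of each quasi-isomorphism type of dgas topologically equivalent to $C$.
\end{enumerate}
\end{thm}

A map of ring spectra $HC\to HD$ amounts to a map of dgas $H\Z\wedge HC\to D$. After truncation, the homology of the source differs from that of $C$ by finite groups. We use this to show that every candidate for $D$ arises from a single $A_\infty$-algebra, by enlarging a lattice to a known index and then applying one of finitely many changes of coordinates. Comparing the candidates is an orbit problem for an arithmetic group, and such problems were solved by Grunewald and Segal \cite{GS}. This last step is modelled on the classification of simply connected finite complexes by Sullivan \cite{Su} and Nabutovsky--Weinberger \cite{NW}. We make no claim that the algorithm is efficient.

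\subsection{Finiteness and model categories}
A second discovery of \cite{DS} is that the module categories of two dgas can be Quillen equivalent without being additively Quillen equivalent. The next result says that this ambiguity is also finite. It applies as well to the dgas of noncommutative algebraic geometry, which usually have homology in negative degrees. We call a dga \dfn{proper} if its total homology is a finitely generated abelian group, and \dfn{connective} if its homology vanishes in negative degrees. A $k$-dga $C$ is \dfn{smooth} if it is a compact module over $C\otimes^L_kC^{op}$.

\begin{thm}\label{th:finite}
Let $C$ be a proper dga. Assume that $C$ is connective, or that it is smooth over $\Z$ or over a finite field.
\begin{enumerate}[(a)]
\item The dgas topologically equivalent to $C$ fall into finitely many quasi-isomorphism types.
\item The module categories of dgas which are Quillen equivalent to the category of $C$-modules fall into finitely many additive Quillen equivalence classes.
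\end{enumerate}
\end{thm}

We have not been able to extend the algorithm of Theorem~\ref{th:algorithm} to the smooth case.

\subsection{Negative degrees}
One might expect the problem to be easiest for dgas which are \dfn{finite}, meaning that they have finitely many elements. But even for these, the hypothesis on degrees in Theorem~\ref{th:algorithm} cannot be relaxed by a single step. Fix a prime $p$.

\begin{thm}\label{th:undecidable}
There is a finite graded $\F_p$-algebra $D$, concentrated in degrees $0$ and $-1$, with the following property. No algorithm decides, given a finite $\F_p$-dga $C$ in degrees $0$ and $-1$ with homology ring $D$, whether $C$ is topologically equivalent to $D$. The same holds for quasi-isomorphism.
\end{thm}

The gap between the two relations also becomes very large.

\begin{thm}\label{th:wild}
\begin{enumerate}[(a)]
\item There is a finite graded $\F_p$-algebra $D'$ such that no algorithm decides, given a finite dga which is known to be topologically equivalent to $D'$, whether it is quasi-isomorphic to $D'$.
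\item There is a six-dimensional graded $\F_p$-algebra, in degrees $\geq-1$, which is topologically equivalent to $2^{\aleph_0}$ pairwise non-quasi-isomorphic dgas. Their module categories are all Quillen equivalent, and they form $2^{\aleph_0}$ additive Quillen equivalence classes.
\end{enumerate}
\end{thm}

These results should be set beside the theorem of Manolescu and Rozenblyum \cite{MR} that quasi-isomorphism is undecidable for semifree dgas on finitely many generators; see also \cite{Ri}. Those dgas are infinite, and the undecidability is already visible in $H_0$. Ours are finite and have a fixed homology ring. They exploit the fact that classes in degree $-1$ give rise to rings of power series, which is the basis of the classification of Dwyer, Greenlees and Iyengar \cite{DGI}. Our encoding of Turing machines is a linear version of Post's \cite{Po}.

\subsection{Organization}
Section~\ref{se:background} collects background on $A_\infty$-algebras, and Section~\ref{se:qi} uses it to decide quasi-isomorphism. Theorem~\ref{th:algorithm} is proved in Section~\ref{se:list} and Theorem~\ref{th:finite} in Section~\ref{se:finite}. The examples occupy Sections~\ref{se:undecidable} and~\ref{se:wild}, which can be read independently of the rest.

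\subsection{Notation and terminology}
Differentials lower degree. Dgas are unital and defined over $\Z$ unless we say otherwise, and a graded ring is regarded as a dga with zero differential. The sphere spectrum is $S$, smash products are derived, and $P_n$ is the $n$th Postnikov section. We identify the homotopy theory of dgas with that of $H\Z$-algebras, and that of $C$-modules with that of $HC$-modules \cite{Sh}. The derived category of right $C$-modules is $\mathcal D(C)$.

\section{Background on dgas and $A_\infty$-algebras}\label{se:background}

Maps between dgas in the homotopy category are conveniently described as $A_\infty$-maps. In this section we recall how, and we explain how to pass effectively between dgas and $A_\infty$-algebras.

\subsection{$A_\infty$-algebras}
Our $A_\infty$-algebras are non-negatively graded and are not assumed to have units. The operation $m_j$ has degree $j-2$, and the component $f_j$ of an $A_\infty$-map has degree $j-1$. We call $f_1$ the \dfn{linear part} of $f$. An $A_\infty$-structure on $M$ is the same as a square-zero coderivation $b$ of degree $-1$ of the tensor coalgebra $\bigoplus_{j\geq1}(\Sigma M)^{\otimes j}$, and an $A_\infty$-map is a map of dg coalgebras. When $M$ is free as an abelian group, the cobar construction on this coalgebra is a cofibrant non-unital dga equivalent to $M$.

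We use three standard facts. For the first two, over an arbitrary ground ring, see \cite{Ma,Pe}.
\begin{enumerate}[({A}1)]
\item Let $M$ be a non-negative complex of free abelian groups, and let $g\colon M\to P$ be a quasi-isomorphism of complexes to an $A_\infty$-algebra. Then $M$ has an $A_\infty$-structure for which $g$ is the linear part of an $A_\infty$-map.
\item Let $M$ and $M'$ be $A_\infty$-algebras which are free as abelian groups. If the homotopy class of a chain map $g\colon M\to M'$ underlies a map in the homotopy category of non-unital dgas, then $g$ is the linear part of an $A_\infty$-map.
\item Forgetting units identifies the homotopy category of dgas with the category of those non-unital dgas whose homology has a unit, and those homotopy classes of maps which preserve it.
\end{enumerate}
The third is \cite[5.4.3.8]{HA}. That result asks that left and right multiplication by a cycle representing the unit be homotopic to the identity. This is automatic, since both are idempotent automorphisms in $\mathcal D(\Z)$.

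\begin{defn}
A \dfn{finite model} is an $A_\infty$-algebra whose underlying abelian group is finitely generated and free, and whose homology ring has a unit.
\end{defn}

By (A3), a finite model determines a quasi-isomorphism type of dgas. If its top degree is $t$ then $m_j=0$ for $j>t+2$, and an $A_\infty$-map into it has $f_j=0$ for $j>t+1$. So finite models and their maps consist of finitely many integers subject to finitely many equations. This is the main use of the non-negative grading.

If $M$ is a finite model and $E$ is a contractible non-negative complex, finitely generated and free, then $M\oplus E$ becomes a finite model by letting the higher operations factor through $M$. The projection $M\oplus E\to M$ is a strict quasi-isomorphism.

\begin{lemma}\label{le:transfer}
Let $P$ be a non-negative dga whose elements can be enumerated, with computable operations and decidable equality. Suppose that for each $i\leq n$ we are given finitely many cycles generating $H_iP$, and a basis for the relations among their classes. Then one can compute a finite model for the $n$th Postnikov section of $P$, together with the identification of its homology.
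\end{lemma}

\begin{proof}
The Postnikov section is the quotient $\bar P$ of $P$ by the elements of degree greater than $n$ and the boundaries of degree $n$. Let $M$ be the free complex with one generator for each given cycle and, one degree higher, one generator for each given relation. A search for bounding chains produces a chain map $M\to P$ whose composite to $\bar P$ is a quasi-isomorphism.

By (A1) this composite extends to an $A_\infty$-map for some $A_\infty$-structure on $M$. The structure and the map are specified by finitely many integers and elements of $P$. The finitely many equations they must satisfy in $\bar P$ are certified by finitely many further elements of $P$, of degree $n+1$. An exhaustive search therefore finds them.
\end{proof}

The converse construction is an integral form of a fact known over fields \cite{RS}.

\begin{lemma}\label{le:strict}
From a finite model one can compute a non-negative, torsion-free, $\Z$-finite dga of the same quasi-isomorphism type. Every proper connective dga is quasi-isomorphic to such a dga.
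\end{lemma}

\begin{proof}
Let $M$ be a finite model for a dga $D$, with top degree $t$. The endomorphisms of $M$ as a right $A_\infty$-module over itself form a dga
\[ E=\prod_{j\geq0}\Hom\bigl(M\otimes(\Sigma M)^{\otimes j},M\bigr). \]
It computes the derived endomorphisms of $D$ over the dga obtained by adjoining a new unit to $D$. That dga is $\Z\times D$, so $E\simeq D$. The $j$th factor lies in degrees at most $t-j$. Hence the sub-dga generated by the elements of positive degree and the cycles of degree zero is $\Z$-finite and computable, and it is quasi-isomorphic to $E$. The second statement follows, since every proper connective dga has a finite model by (A1).
\end{proof}

\section{Deciding quasi-isomorphism}\label{se:qi}

Here we reduce quasi-isomorphism of finite models to the following theorem.

\begin{thm}[{\cite[Algorithm A]{GS}}]\label{th:GS}
There is an algorithm which takes defining equations over $\Q$ for an algebraic group $\cG\leq\GL_r$, an explicit rational representation of $\cG$ defined over $\Q$, and two rational vectors, and decides whether the vectors lie in one orbit of $\cG\cap\GL_r(\Z)$.
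\end{thm}

Over $\Z$ a quasi-isomorphism of free complexes need not be homotopic to an isomorphism, so we first have to stabilize.

\begin{lemma}\label{le:stabilize}
Let $M$ be a bounded complex of finitely generated free abelian groups, and let $E$ be the cone on its identity map. Every quasi-isomorphism $g\colon M\to M$ is the upper left entry of an automorphism of the complex $M\oplus E$.
\end{lemma}

\begin{proof}
Let $i\colon M\to E$ be the inclusion. Then $(g,i)\colon M\to M\oplus E$ is a quasi-isomorphism and a degreewise split injection. Its cokernel is a bounded acyclic free complex with the same ranks as $E$. Such a complex is a sum of copies of $\Z\xrightarrow{1}\Z$, with multiplicities determined by the ranks. So the cokernel is isomorphic to $E$ and is projective in the category of complexes. A splitting gives the automorphism.
\end{proof}

\begin{prop}\label{pr:qi}
There is an algorithm which decides whether two finite models represent quasi-isomorphic dgas.
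\end{prop}

\begin{proof}
If the graded homology groups are not isomorphic, the answer is no. Otherwise the underlying complexes are quasi-isomorphic. By (A1) and a search, we may assume that we have two $A_\infty$-structures on the same complex $M$.

Extend both to $\tilde M=M\oplus E$, with $E$ as in Lemma~\ref{le:stabilize}. That lemma, (A2) and (A3) show that the dgas are quasi-isomorphic exactly when there is an $A_\infty$-map between the two structures on $\tilde M$ whose linear part is invertible over $\Z$.

Let $t$ be the top degree of $\tilde M$, and consider the graded coalgebra
\[ W=\bigoplus_{j=1}^{t+2}(\Sigma\tilde M)^{\otimes j}. \]
It is free of finite rank, and the two structures give coderivations $b$ and $b'$ of it. An automorphism of the graded coalgebra $W$ is the same as a sequence $(f_j)$ of maps of the appropriate degrees with $f_1$ invertible. The equation for an $A_\infty$-map which involves $j$ inputs has degree $j-2$, so it is vacuous for $j>t+2$. We are therefore asking whether $b$ and $b'$ are conjugate under an automorphism of $W$.

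These automorphisms are the integral points of the algebraic subgroup of $\GL(W)$ which preserves the grading and the coproduct. Apply Theorem~\ref{th:GS} to its conjugation action on $\End(W)\otimes\Q$.
\end{proof}

\section{The dgas with a given underlying ring spectrum}\label{se:list}

Let $R$ be a ring spectrum whose homotopy groups are finitely generated and concentrated in degrees $0$ through $n$. We first explain how to find all dgas $D$ with $HD\simeq R$ from a certain finite amount of algebraic information about $R$. We then compute that information when $R=HC$.

\subsection{Killing the cokernel of the Hurewicz map}
Let $R^\sharp$ be the dga $P_n(H\Z\wedge R)$, where the $H\Z$-algebra structure comes from the left factor, and let
\[ h\colon\pi_*R\to H_*(R^\sharp) \]
be the Hurewicz map. The target is finitely generated and $h$ is a rational isomorphism. So $\coker h$ is a finite graded group.

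\begin{lemma}\label{le:criterion}
A dga $D$ satisfies $HD\simeq R$ if and only if there is a map $\varphi\colon R^\sharp\to D$ in the homotopy category of dgas for which $\varphi_*h$ is an isomorphism.
\end{lemma}

\begin{proof}
Given $\varphi$, the composite $R\to H\Z\wedge R\to HR^\sharp\to HD$ is an equivalence of ring spectra. Conversely, an equivalence $R\to HD$ extends to a map of $H\Z$-algebras $H\Z\wedge R\to HD$. This factors through $P_n$, because the homology of $D$ lies in degrees $0$ through $n$.
\end{proof}

\begin{prop}\label{pr:list}
Given a finite model $M$ for $R^\sharp$ and the homomorphism $h\colon\pi_*R\to H_*M$, one can compute a finite list of finite models which represent precisely the quasi-isomorphism types of dgas $D$ with $HD\simeq R$.
\end{prop}

In particular, these data suffice to decide whether $R$ comes from a dga at all.

\begin{proof}
We begin by describing the list. Write $\coker h$ as a sum of homogeneous cyclic groups, of orders $c_s$. Let $F$ be the free complex with generators $x_s,y_s$ and differential $dy_s=c_sx_s$, graded so that $H_*F\cong\coker h$. The homotopy classes of chain maps $F\to M$ form a finite group, and we can compute a representative $\iota$ of each class. The mapping cone $L$ of $\iota$ is obtained from $M$ by adding generators $x_s',y_s'$ with
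\[ dx_s'=\iota(x_s),\qquad dy_s'=\iota(y_s)-c_sx_s'. \]
Keep only those $\iota$ for which the composite $\pi_*R\to H_*M\to H_*L$ is an isomorphism.

Fix such an $\iota$. The elements $y_s'$ and $dy_s'$ span a contractible subcomplex $E$ of $L$, and
\[ \tilde M=M\oplus E\subseteq L \]
is a subcomplex of finite index $\prod c_s$. Regard $\tilde M$ as a finite model for $R^\sharp$, with coderivation $b$. For $j\geq2$ the restriction map
\[ \Hom(L^{\otimes j},L)_{j-1}\longrightarrow\Hom(\tilde M^{\otimes j},L)_{j-1} \]
has finite cokernel, and both groups vanish for large $j$. Choose a set $\Delta_j$ of representatives for the cokernel.

Now let $f_1\colon\tilde M\to L$ be the inclusion, and pick $f_j\in\Delta_j$ for each $j\geq2$. These are the components of a map $f$ of tensor coalgebras, which becomes invertible over $\Q$. So $fbf^{-1}$ is an $A_\infty$-structure on $L\otimes\Q$, extending the differential of $L$. If its finitely many operations preserve $L$, put $L$ with this structure on the list. Only finitely many choices have been made, so the list is finite and computable.

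Suppose that $L$ is on the list. Then $f\colon\tilde M\to L$ is an $A_\infty$-map and $f_*h$ is an isomorphism. Thus $f_*$ is a surjective ring map, so $H_*L$ has a unit and $f_*$ preserves it. By (A3) and Lemma~\ref{le:criterion}, $L$ is a finite model for a dga whose underlying ring spectrum is $R$.

Conversely, suppose that $HD\simeq R$, and take $\varphi$ as in Lemma~\ref{le:criterion}. Then $\varphi_*$ is surjective, and its kernel is a complement to the image of $h$. So the homotopy fiber of $\varphi$, as a complex, has homology $\coker h$. An object of $\mathcal D(\Z)$ is determined by its homology, so this fiber is isomorphic to $F$. It follows that the map of complexes underlying $\varphi$ is isomorphic to the inclusion $M\to L$ for one of the maps $\iota$ that we kept. By (A1) and (A2), $L$ has an $A_\infty$-structure representing $D$, and there is an $A_\infty$-map $f\colon\tilde M\to L$ whose linear part is the inclusion.

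It remains to normalize $f$. Given $g_j\in\Hom(L^{\otimes j},L)_{j-1}$, let $g$ be the automorphism of the tensor coalgebra on $\Sigma L$ whose only nonzero components are the identity and $g_j$. Transport the structure on $L$ along $g$, and replace $f$ by $gf$. This leaves $f_1,\dots,f_{j-1}$ unchanged and adds the restriction of $g_j$ to $f_j$. Doing this for $j=2,3,\dots$ in turn, we arrange that $f_j\in\Delta_j$ for every $j$. The resulting structure on $L$ still represents $D$, and it equals $fbf^{-1}$. So it is on the list.
\end{proof}

\begin{example}
Let $R$ underlie the exterior algebra $\Lambda_{\F_2}(g)$, with $|g|=2$. By \cite[Section 5]{DS}, the dga $P_2(H\Z\wedge H\F_2)$ is $\Z[e;de=2]/(e^4)$. The dga $R^\sharp$ is its trivial square-zero extension by a class $g$ of order two. Thus $H_2(R^\sharp)$ has basis $e^2,g$, and the image of $h$ in this degree is spanned by $g$. There are two complements to this image. Killing $e^2$ gives back $\Lambda_{\F_2}(g)$, while killing $e^2+g$ gives $\Z[e;de=2]/(e^4)$. This is the basic example of \cite{DS}.
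\end{example}

\subsection{Mac\,Lane's cubical construction}
To apply Proposition~\ref{pr:list} we need an explicit dga representing $H\Z\wedge HC$. Recall the chain complex $Q(A)$ attached to an abelian group $A$ \cite[Chapter 13]{Lo}. The group $Q_j(A)$ is free on the functions $\{0,1\}^j\to A$, modulo those which are degenerate in an explicit sense; in particular $Q_0(A)=\Z[A]/\Z[0]$. The differential and the Dixmier product $Q(A)\otimes Q(A')\to Q(A\otimes A')$ are given by explicit finite formulas, and $[a]\mapsto a$ defines a chain map $Q(A)\to A$. Horel and Ramzi \cite{HR} prove that $A\mapsto Q(A)$ and $A\mapsto H\Z\wedge HA$ are equivalent as lax monoidal functors from abelian groups to the $\infty$-category of $H\Z$-modules.

Let $C$ be a non-negative dga. The Dold--Kan construction $\Gamma C$ is a simplicial ring, by an explicit formula, and its normalized chains recover the dga $C$ \cite[Section 2]{SS}. Let $QC$ be the total complex of the simplicial dga $Q(\Gamma C)$, with the shuffle product. Applying the theorem of Horel and Ramzi in each simplicial degree and realizing, we obtain a natural equivalence of $H\Z$-algebras
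\[ H(QC)\simeq H\Z\wedge HC. \]

A cycle $x\in C_i$ is an $i$-simplex of $\Gamma C$ with zero faces, and the Hurewicz map sends it to the class of $[x]\in Q_0((\Gamma C)_i)$. Indeed, by the Yoneda lemma a natural map $Q_0(A)\to H\Z\wedge HA$ is determined up to homotopy by the image of $[1]$ in $\pi_0(H\Z\wedge H\Z)$. So the inclusion $Q_0(A)\to Q(A)$ corresponds to the map induced by $\Sigma^\infty A\to HA$, and our formula is the usual one for the Hurewicz map of the simplicial set $\Gamma C$. The maps $[a]\mapsto a$ give a chain map $\epsilon\colon QC\to C$ with $\epsilon_*h=1$.

When $C$ is infinite, $QC$ is not finitely generated in each degree. We compute its homology by reducing modulo an integer.

\begin{prop}\label{pr:sharp}
Given a torsion-free $\Z$-finite dga $C$ concentrated in degrees $0$ through $n$, one can compute a finite model for $(HC)^\sharp$ together with the map $h$.
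\end{prop}

\begin{proof}
The dga $QC$ has enumerable elements, computable operations and decidable equality. By Lemma~\ref{le:transfer}, it is enough to find generating cycles and relations for $H_i(QC)$ when $i\leq n$, including among the generators the cycles $[x]$ for a set of generators $x$ of $H_iC$.

The groups $G_j=\pi_j(H\Z\wedge H\Z)$ are finite for $j>0$, and they were determined explicitly by Cartan \cite{Ca}. As a right $H\Z$-module, $H\Z\wedge H\Z$ is the sum of the $\Sigma^jHG_j$. Smashing over $H\Z$ with $HC$ shows that the cokernel of $h$ in degree $i$ is
\[ K_i\cong\bigoplus_{j=1}^iH_{i-j}(G_j\otimes C). \]
So we can compute the order $N$ of $K_i$.

We have $H_i(QC)=\im h\oplus\ker\epsilon_*$, and the second summand is isomorphic to $K_i$. Since $C$ is torsion-free, $H\Z\wedge H(C/N)$ is the cofiber of multiplication by $N$ on $H\Z\wedge HC$. So the reduction map
\[ r\colon H_i(QC)\to H_i(Q(C/N)) \]
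has kernel $N\cdot H_i(QC)$, which is contained in $\im h$. It follows that both of the maps
\begin{gather*}
K_i\longrightarrow H_i(Q(C/N))/r(\im h),\\
(\epsilon_*,r)\colon H_i(QC)\longrightarrow H_iC\oplus H_i(Q(C/N))
\end{gather*}
are injective. Their targets can be computed by linear algebra, because $C/N$ is finite and so $Q(C/N)$ is finitely generated in each degree.

Enumerate the $i$-cycles of $QC$ until their images under the first map generate a group of order $N$. Together with the cycles $[x]$ they then generate $H_i(QC)$. The second map determines all relations among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algorithm}]
By Lemmas~\ref{le:transfer} and~\ref{le:strict} we can replace $C$ with a torsion-free dga. Propositions~\ref{pr:sharp} and~\ref{pr:list} give a finite list of finite models representing exactly the dgas topologically equivalent to $C$. Remove repetitions by Proposition~\ref{pr:qi}, and convert the remaining models to dgas by Lemma~\ref{le:strict}. This proves (b). For (a), compute a finite model for $D$ by Lemma~\ref{le:transfer}, and compare it with each model on the list by Proposition~\ref{pr:qi}.
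\end{proof}

\section{Linear structures on module categories}\label{se:finite}

In this section we prove Theorem~\ref{th:finite}. The method is to count the ways in which the $\infty$-category $\cC$ of $HC$-modules can be made $\Z$-linear.

\subsection{The center}\label{se:center}
Let $\cZ(C)$ be the endomorphism spectrum of $HC$ as a module over $HC\wedge HC^{op}$. Its homotopy groups are the topological Hochschild cohomology groups $\THH^{-*}_S(HC,HC)$ of \cite{DS}. It is also the endomorphism spectrum of the identity functor of $\cC$, and so it is an $E_2$-ring spectrum.

A \dfn{$\Z$-linear structure} on $\cC$ is a colimit-preserving monoidal functor from $H\Z$-modules to the colimit-preserving endofunctors of $\cC$. The functor which sends a ring spectrum to its module category, pointed by the free module, is symmetric monoidal, and its right adjoint takes endomorphisms of the base point \cite[4.8.5.11, 4.8.5.16]{HA}. Passing to algebra objects gives the standard identification of the space of $\Z$-linear structures with
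\[ \Map_{E_2}(H\Z,\cZ(C)). \]

\begin{lemma}\label{le:center}
If $C$ is as in Theorem~\ref{th:finite}, then $\pi_j\cZ(C)$ is finitely generated for all $j$ and vanishes for large $j$.
\end{lemma}

\begin{proof}
Say that a spectrum has finite type if it is bounded below with finitely generated homotopy groups. Put $E=HC\wedge HC^{op}$ and $C^\vee=\RHom_\Z(C,\Z)$. Since $C$ is proper, it is the $\Z$-linear dual of the bimodule $C^\vee$. So $\cZ(C)$ is the $\Z$-linear dual of
\[ X=HC^\vee\wedge_EHC, \]
and it suffices to show that $X$ has finite type.

If $C$ is connective, this follows from the cyclic bar construction. Its terms $HC^\vee\wedge HC^{\wedge j}$ have finite type and a common lower bound.

Suppose that $C$ is smooth over $k$, where $k$ is $\Z$ or a finite field. Put $E_k=H(C\otimes^L_kC^{op})$. Then $X\simeq HC^\vee\wedge_{E_k}Y$, where
\[ Y=E_k\wedge_EHC\simeq Hk\wedge_{Hk\wedge Hk}HC. \]
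The two-sided bar construction shows that $Y$ has finite type. The $k$-algebra $E_k$ is smooth, and a module over a smooth $k$-algebra which is compact over $k$ is itself compact \cite[2.8]{TV}. So $HC^\vee$ is a compact $E_k$-module. Hence $X$ lies in the thick subcategory of spectra generated by $Y$, and it has finite type.
\end{proof}

\begin{lemma}\label{le:E2}
Let $\cZ$ be an $E_2$-ring spectrum such that $\pi_j\cZ$ is finitely generated for $j>0$ and vanishes for large $j$. Then $\pi_0\Map_{E_2}(H\Z,\cZ)$ is finite.
\end{lemma}

\begin{proof}
We may replace $\cZ$ by its connective cover, which has a finite Postnikov tower. The space of $E_2$-maps $H\Z\to P_0\cZ$ is contractible. For $j>0$, the map $P_j\cZ\to P_{j-1}\cZ$ is a square-zero extension by $\Sigma^jH\pi_j\cZ$ \cite[7.4.1.28]{HA}. So the space of lifts of a given map $H\Z\to P_{j-1}\cZ$ is either empty or equivalent to
\[ \Map_U(L,\Sigma^jH\pi_j\cZ). \]
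Here $U$ is the enveloping algebra of the $E_2$-ring $H\Z$, and $L$ is its $E_2$-cotangent complex over $S$.

The spectrum underlying $U$ is the topological Hochschild homology of $\Z$, and there is a cofiber sequence of $U$-modules $U\to H\Z\to\Sigma^2L$; see \cite{Fr} and \cite[7.3.5.1]{HA}. We have $\pi_0U=\Z$, and the higher homotopy groups of $U$ are finitely generated and rationally trivial. Thus $L$ is bounded below with finite homotopy groups, and so is $H\Z\wedge_UL$. The displayed space is $\Map_{H\Z}(H\Z\wedge_UL,\Sigma^jH\pi_j\cZ)$, and by universal coefficients it has finitely many components. The lemma follows by induction up the tower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
By (\ref{se:center}) and the two lemmas, the space of $\Z$-linear structures on $\cC$ has finitely many components. A dga $D$, together with an equivalence from the $\infty$-category of $D$-modules to $\cC$, determines one of these components. Suppose that $D$ and $D'$ determine the same one. Then the composite equivalence from $D$-modules to $D'$-modules can be made $\Z$-linear. So $D$ is quasi-isomorphic to the derived endomorphism dga of its image, which is a compact generator of $\mathcal D(D')$. By \cite[Theorem 7.2(b)]{DS}, the two module categories are additively Quillen equivalent. Since Quillen equivalent model categories have equivalent $\infty$-categories, this proves (b).

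If the equivalences with $\cC$ come from equivalences $HD\simeq HC\simeq HD'$, then the image of $D$ is the free module $D'$. In this case $D$ and $D'$ are quasi-isomorphic, which proves (a).
\end{proof}

\section{An undecidable family of finite dgas}\label{se:undecidable}

From now on $k=\F_p$, and undecorated tensor products are over $k$. We will encode infinitely many runs of a Turing machine in a single map between finite dg modules. The fiber of that map then becomes the corner of a triangular matrix dga.

\subsection{Triangular dgas}
For dgas $K$ and $A$ and a $(K,A)$-bimodule $M$, put
\[ T(K,M,A)=\begin{pmatrix}K&M\\0&A\end{pmatrix}. \]
In all our examples $H_*K=k$, the groups $H_0A$ and $H_0M$ are finite, and no nonzero idempotent of $H_0A$ annihilates $H_0M$. We assume these conditions in the next lemma.

\begin{lemma}\label{le:triangular}
Work over either $S$ or $H\Z$. The algebras $T(K,M,A)$ and $T(K,M',A)$ are equivalent if and only if there are self-equivalences of the algebras $K$ and $A$ along which $M'$ pulls back to a bimodule equivalent to $M$.
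\end{lemma}

\begin{proof}
The algebra $T=T(K,M,A)$ is the trivial square-zero extension of $K\times A$ by $M$, over either base. This gives one implication.

For the other, write the free $T$-module as the sum $T_K\oplus T_A$ of its two rows. The derived endomorphism algebras of these modules are $K$ and $A$, and the bimodule of derived maps from $T_A$ to $T_K$ is $M$. So it is enough to see that an equivalence of algebras preserves the isomorphism classes of $T_K$ and $T_A$. The ring $H_0T$ is finite, so the Krull--Schmidt theorem applies to the summands of $T$ in $\mathcal D(T)$. Every indecomposable summand of $T_A$ maps nontrivially to $T_K$. Thus $T_K$ is characterized as the only indecomposable summand of $T$ with no nonzero map to its complement.
\end{proof}

\subsection{Square-zero extensions in degree $-1$}\label{se:resolution}
Let $B$ be a finite-dimensional $k$-algebra, and let $N$ be a finite-dimensional bimodule for which the functor $\Phi=(-)\otimes_BN$ is exact. Let $A=B\oplus N$ be the graded algebra with $N$ in degree $-1$. A dg $A$-module concentrated in degrees $0$ and $-1$ consists of two $B$-modules $M_0,M_{-1}$ and two arbitrary $B$-linear maps
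\[ d\colon M_0\to M_{-1},\qquad \nu\colon\Phi M_0\to M_{-1}. \]

A $B$-module $X$ is an $A$-module on which $N$ acts by zero. It has a resolution
\[ P=\bigoplus_{n\geq0}\Phi^nX\otimes_BA\longrightarrow X, \]
in which the differential maps $\Phi^nX\otimes_BB$ identically onto $\Phi^{n-1}X\otimes_BN$. All the generators of $P$ lie in degree zero.

The partial sums filter $P$ by dg submodules. The inclusions split as maps of graded modules, and the quotients $\Phi^nX\otimes_BA$ agree with the derived tensor products because $\Phi$ is exact. So $\RHom_A(X,I)$ is the homotopy limit of a tower with layers $\RHom_B(\Phi^nX,I)$. In particular, if $I$ is bounded and consists of injective $B$-modules, then $\Hom_A(P,I)$ computes $\RHom_A(X,I)$.

\subsection{A Turing machine}
Consider deterministic Turing machines whose tape is infinite to the right. Say that a machine \dfn{escapes} on an input $w$ if its head visits every cell. Fix a machine for which the set of such inputs is not recursive. To get one, start from a machine with unsolvable halting problem and modify it to keep a tally of its steps on the tape. The new machine escapes exactly when the old one fails to halt.

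Form an alphabet from the tape symbols, an end marker $e$, and two letters $q^R,q^L$ for each state $q$. A \dfn{configuration} is a word $uq^Rve$ or $uq^Lve$, where $u$ and $v$ are words in the tape symbols. The head scans the letter just to the right of $q^R$, or just to the left of $q^L$. A configuration is \dfn{terminal} if it ends in $q^Re$.

Let $V$ be the vector space with this alphabet as basis, so that $V^{\otimes n}$ has the words of length $n$ as basis. We define an endomorphism $\rho$ of $V\otimes V$. Suppose that in state $q$, reading $a$, the machine writes $a'$ and enters state $r$. Let $x$ be the word $a'r^R$ if it then moves right, and $r^La'$ if it moves left. Put
\[ \rho(q^Ra)=q^Ra-x,\qquad\rho(aq^L)=aq^L-x. \]
Put $\rho(q^Re)=q^Re$ for every state $q$, and let $\rho$ vanish on all other words. Finally, set
\[ \partial_n=\sum_{i=1}^{n-1}1^{\otimes(i-1)}\otimes\rho\otimes1^{\otimes(n-i-1)}\colon V^{\otimes n}\to V^{\otimes n}. \]

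\begin{lemma}\label{le:machine}
A configuration of length $n$ lies in the image of $\partial_n$ if and only if the run starting from it reaches a terminal configuration.
\end{lemma}

\begin{proof}
If a configuration $c$ has a successor $c^+$, then $\partial_nc=c-c^+$. If $c$ is terminal, then $\partial_nc=c$. So a run which reaches a terminal configuration exhibits its first term as $\partial_n$ of the sum of its terms.

Conversely, let $\psi$ be the functional equal to $1$ on the configurations whose runs never reach a terminal one, and to $0$ on all other words. Consider one of the substitutions $q^Ra\mapsto x$ or $aq^L\mapsto x$ inside an arbitrary word. Either neither of the two words is a configuration, or both are and the second is the successor of the first. In both cases $\psi$ takes the same value on them. Also $\psi$ vanishes on every word containing $q^Re$. Hence $\psi\partial_n=0$.
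\end{proof}

Let $q_0$ be the initial state and $b$ the blank symbol. For an input $w$, put
\[ \mathcal L_w=\{\,q_0^Rwb^je\mid j\geq0\,\}. \]
This language has at most one word of each length. By the lemma, the machine escapes on $w$ if and only if each word of $\mathcal L_w$ lies in the image of the corresponding $\partial_n$.

\subsection{The algebra and its modules}\label{se:modules}
Use the bases of words to identify each $V^{\otimes n}$ with its dual. Write the transpose of $\rho$ as $\sum_{s=1}^\ell\alpha_s\otimes\beta_s$, with $\alpha_s,\beta_s\in\End(V)$. Let $B$ be the path algebra of the quiver with two vertices and $\ell+2$ parallel arrows. A $B$-module is a pair of vector spaces $U=(U',U'')$ with linear maps
\[ t_0,t_1,\dots,t_\ell,t_\infty\colon U'\to U''. \]
Define $\Phi U=(U'\otimes V,U''\otimes V)$, with structure maps
\[ t_0\otimes1,\qquad t_0\otimes\alpha_s\quad(1\leq s\leq\ell),\qquad t_\infty\otimes1+\sum_{s=1}^\ell t_s\otimes\beta_s. \]
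This functor is exact and preserves sums, so it is given by tensoring with the finite bimodule $N=\Phi B$. Let $A=B\oplus N$ as in (\ref{se:resolution}).

Let $X=(k,k)$, with $t_0=1$ and the other maps zero. By induction on $n$, we have $\Phi^nX=(V^{\otimes n},V^{\otimes n})$ with $t_\infty$ equal to the transpose of $\partial_n$.

Let $J'$ and $J''$ be the indecomposable injective $B$-modules, characterized by
\[ \Hom_B(U,J')=(U')^*,\qquad\Hom_B(U,J'')=(U'')^*. \]
Thus $J'$ is the simple module $(k,0)$. Precomposition with $t_\infty$ corresponds to a surjection $\pi\colon J''\to J'$. Let $Y$ be its kernel. Both $X$ and $Y$ are indecomposable, the latter because it has simple socle. None of these objects depends on $w$.

Given $w$, construct a deterministic finite automaton which recognizes $\mathcal L_w$. Let $Z$ be the vector space spanned by its states, regarded as the injective $B$-module $(Z,0)$. The initial state, the transition function, and the characteristic function of the accepting states give $B$-linear maps
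\[ \lambda\colon X\to Z,\qquad\zeta\colon\Phi Z\to Z,\qquad\chi\colon Z\to J'. \]
Let $I_w$ be the dg $A$-module with $Z\oplus J''$ in degree $0$ and $Z\oplus J'$ in degree $-1$, where
\[ d(z,j)=(z,\chi z-\pi j),\qquad\nu(z,j)=(\zeta z,0). \]
The inclusion $Y\subset J''$ is a quasi-isomorphism of $A$-modules $Y\to I_w$. The map $(\lambda,0)$ into the degree $-1$ part of $I_w$ defines a map of finite dg $A$-modules
\[ \theta_w\colon X\to\Sigma I_w. \]

\begin{prop}\label{pr:theta}
The map $\theta_w$ is zero in $\mathcal D(A)$ if and only if the machine escapes on $w$.
\end{prop}

\begin{proof}
By (\ref{se:resolution}), $\theta_w$ vanishes exactly when its composite with $P\to X$ is null-homotopic. Up to an overall sign, a null-homotopy is a sequence of $B$-linear maps $(z_n,j_n)\colon\Phi^nX\to Z\oplus J''$ satisfying
\[ z_0=\lambda,\qquad z_n=\zeta\circ\Phi z_{n-1}\quad(n\geq1),\qquad\chi z_n=\pi j_n\quad(n\geq0). \]
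The first two equations say that $z_n$ sends a word to the state reached by reading it. So $\chi z_n\in(V^{\otimes n})^*=V^{\otimes n}$ is the word of length $n$ in $\mathcal L_w$, or zero if there is none. The map $j_n$ is an arbitrary element of $V^{\otimes n}$, and $\pi j_n=\partial_n(j_n)$. The result now follows from Lemma~\ref{le:machine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undecidable}]
Let $M_w$ be the desuspension of the mapping cone of $\theta_w$. It is a finite dg $A$-module in degrees $0$ and $-1$. The empty word is not in $\mathcal L_w$, so $\chi\lambda=0$. It follows that $H_*M_w=X\oplus Y$, concentrated in degree zero. Put
\[ C_w=T(k,M_w,A),\qquad D=T(k,X\oplus Y,A). \]
Then $C_w$ is a finite $k$-dga in degrees $0$ and $-1$, it is computable from $w$, and its homology ring is $D$.

If the machine escapes on $w$ then $M_w\cong X\oplus Y$ in $\mathcal D(A)$, and so $C_w$ is quasi-isomorphic to $D$.

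Conversely, suppose that $C_w$ and $D$ are topologically equivalent. By Lemma~\ref{le:triangular}, $M_w$ is a direct sum of two nonzero objects in the homotopy category of $HA$-modules, which is $\mathcal D(A)$. By the Krull--Schmidt theorem each summand has indecomposable homology. Since $H_*M_w\to X$ is a split surjection and $\End_B(X)=k$, the homology of one summand maps isomorphically to $X$. So $M_w\to X$ has a section in $\mathcal D(A)$. Hence $\theta_w=0$, and the machine escapes on $w$.

Thus each of the two relations holds between $C_w$ and $D$ exactly when the machine escapes on $w$. This condition is undecidable.
\end{proof}

\section{Large families of model categories}\label{se:wild}

We finish by proving Theorem~\ref{th:wild}. The idea is to multiply a map of modules by a Hochschild class which is invisible to ring spectra.

\subsection{Twisting by $\sigma^p$}
Let $\tilde K$ be the exterior algebra over $\Z$ on a class $\tau$ of degree one, with $d\tau=p$. Let $K=\tilde K/(p^2,p\tau)$. Both dgas are quasi-isomorphic to $k$ and map onto $\Lambda=\Lambda_k(\tau)$. The first is flat over $\Z$, and the second is finite. For a $k$-dga $A$, the derived category of $(K,A)$-bimodules over $\Z$ is therefore that of $(\Lambda,A)$-bimodules over $k$.

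We have $\HH^*_\Z(k,k)=\Ext^*_\Lambda(k,k)=k[\sigma]$, with $\sigma$ in cohomological degree two. The calculation we need from \cite[5.1]{DS} is that $\sigma^p$ maps to zero in $\THH^{2p}_S(Hk,Hk)$.

For a map $\theta\colon U\to U_1$ in $\mathcal D(A)$, let $M(\theta)$ be the homotopy fiber of the map of bimodules
\[ \sigma^p\otimes\theta\colon k\otimes U\to\Sigma^{2p}k\otimes U_1, \]
and put $C(\theta)=T(K,M(\theta),A)$.

\begin{lemma}\label{le:twist}
The dga $C(\theta)$ is topologically equivalent to $T(k,U\oplus\Sigma^{2p-1}U_1,A)$. On the other hand, $\sigma^p\otimes\theta$ vanishes as a map of bimodules over $\Z$ only when $\theta=0$.
\end{lemma}

\begin{proof}
The map $\sigma^p\otimes\theta$ factors through $\sigma^p\otimes1_U$. As a map of bimodule spectra, the latter is obtained by applying $(-)\wedge_{Hk}HU$ to the null map $\sigma^p$. So $M(\theta)$ splits as a bimodule spectrum, which gives the first statement.

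The minimal resolution of $k$ over $\Lambda$ has one generator in each non-negative even degree. It identifies the derived complex of bimodule maps from $U$ to $U_1$ with $\prod_{j\geq0}\sigma^j\cdot\RHom_A(U,U_1)$. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wild}(a)]
Take $A$, $X$, $Y$ and $\theta_w$ as in (\ref{se:modules}), and put $D'=T(k,X\oplus\Sigma^{2p}Y,A)$. By Lemma~\ref{le:twist}, every $C(\theta_w)$ is topologically equivalent to $D'$.

We need a finite representative of $C(\theta_w)$. Let $G$ be the dg $\Lambda$-module with generators $u_0,\dots,u_p$, where $|u_i|=2i$ and $du_i=\tau u_{i-1}$, subject to the relation $\tau u_p=0$. The coefficient of $u_0$ is a quasi-isomorphism $G\to k$, and the coefficient of $u_p$ is a map $G\to\Sigma^{2p}k$ representing $\sigma^p$ up to a unit. So $M(\theta_w)$ is the fiber of an actual map $G\otimes X\to\Sigma^{2p+1}I_w$ of finite bimodules. With this choice $C(\theta_w)$ is finite and computable from $w$.

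If $\theta_w=0$ then $C(\theta_w)$ is quasi-isomorphic to $D'$. Conversely, if these dgas are quasi-isomorphic then $M(\theta_w)$ is decomposable as a bimodule over $\Z$, by Lemma~\ref{le:triangular}. Its homology is $X\oplus\Sigma^{2p}Y$, so one of the summands maps quasi-isomorphically to $X$. Hence $\sigma^p\otimes\theta_w=0$, and so $\theta_w=0$. Proposition~\ref{pr:theta} completes the proof.
\end{proof}

\subsection{The six-dimensional example}
Now let $A=k\oplus V$, where $V$ is a two-dimensional vector space in degree $-1$. This is the case $B=k$ of (\ref{se:resolution}), and the resolution given there is the bar resolution. So $\RHom_A(k,k)$ has homology only in degree zero, where it is the ring
\[ \cO=k\langle\!\langle x,y\rangle\!\rangle \]
of power series in two noncommuting variables. Write $\fm$ for its maximal ideal. The graded endomorphism ring of $k$ as a $(K,A)$-bimodule over $\Z$ is $\cO[\sigma]$, with $\sigma$ central.

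Each $\theta\in\cO$ gives a dga $C(\theta)$. By Lemma~\ref{le:twist}, all of these are topologically equivalent to the six-dimensional graded algebra
\[ T(k,\;k\oplus\Sigma^{2p-1}k,\;A). \]

\begin{lemma}\label{le:orbits}
If $C(\theta)$ and $C(\theta')$ are quasi-isomorphic, then $\theta=u\gamma(\theta')v$ for some ring automorphism $\gamma$ of $\cO$ and some units $u,v\in\cO$.
\end{lemma}

\begin{proof}
We first show that every $(K,A)$-bimodule $U$ whose homology is $k$, in degree zero, is equivalent to $k$. The layers $\Hom_k(V^{\otimes n},U)$ of the tower in (\ref{se:resolution}) have homology only in degree zero. So $\RHom_A(k,U)\to U$ is surjective on $H_0$, and $U\cong k$ in $\mathcal D(A)$. The left action of $K$ is then a map of dgas from $K$ to $\RHom_A(k,k)\simeq\cO$. Both have homology only in degree zero, so this map is unique up to homotopy.

By Lemma~\ref{le:triangular}, pullback along some self-equivalences of $K$ and $A$ takes $M(\theta')$ to $M(\theta)$. We have just seen that it preserves $k$, so it induces an automorphism $\gamma$ of the graded ring $\cO[\sigma]$. Thus the two maps
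\[ \sigma^p\theta,\ \gamma(\sigma^p\theta')\colon k\to\Sigma^{2p}k \]
have equivalent fibers. There are no nonzero bimodule maps $\Sigma^{2p-1}k\to k$, so this equivalence extends to a map of fiber sequences. Its other components are isomorphisms on homology, and so they are units of $\cO$. Finally, $\gamma(\sigma)$ generates $\cO\sigma$, so it is a unit multiple of $\sigma$. Cancelling $\sigma^p$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wild}(b)]
Every ring automorphism of $\cO$ preserves the powers of $\fm$, and is therefore continuous and determined by its values on $x$ and $y$. The relation in Lemma~\ref{le:orbits} is the orbit relation for a continuous action of the profinite group $(\cO^\times\times\cO^\times)\rtimes\Aut(\cO)$. Restrict this action to $\fm^4$.

For $\theta\in\fm^4$ and $n>4$, the class of $u\gamma(\theta)v$ modulo $\fm^n$ depends only on $u,v$ modulo $\fm^{n-4}$ and on $\gamma(x),\gamma(y)$ modulo $\fm^{n-3}$. The dimension of $\cO/\fm^j$ is $2^j-1$. So the image of an orbit in $\fm^4/\fm^n$ has at most
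\[ p^{\,2\cdot2^{n-4}+2\cdot2^{n-3}}=p^{\,3\cdot2^{n-3}} \]
elements, out of a total of $p^{\,2^n-16}$. Letting $n$ grow, we see that every orbit has Haar measure zero in $\fm^4$. Hence there are uncountably many orbits. The orbit space is compact and metrizable, so there are $2^{\aleph_0}$ of them. By Lemma~\ref{le:orbits}, the dgas $C(\theta)$ represent $2^{\aleph_0}$ quasi-isomorphism types.

Their module categories are all Quillen equivalent, by \cite[Theorem 7.2(a)]{DS}. If those of $C(\theta)$ and $C(\theta')$ are additively Quillen equivalent, then by \cite[Theorem 7.2(b)]{DS} the dga $C(\theta')$ is quasi-isomorphic to the derived endomorphism dga of a compact object of $\mathcal D(C(\theta))$. Since $C(\theta)$ has finite homology, there are only countably many such objects up to isomorphism. So each additive Quillen equivalence class accounts for only countably many quasi-isomorphism types, and there are $2^{\aleph_0}$ classes.
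\end{proof}

\end{document}
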